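\documentclass[reqno,10pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Detectability and nonlinear filtering for unstable signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kalman filter forgets its initial condition when the observations see
the unstable modes of the signal. This paper gives a nonlinear version of
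this rule that is both necessary and sufficient. We consider controllable
diffusions with Lipschitz coefficients, observed in white noise through a
Lipschitz function, and assume neither ergodicity nor a large signal to
noise ratio. Under a deterministic hyperbolicity condition, which in the
linear case only excludes unobservable modes on the imaginary axis, the
filter is stable in total variation if and only if the signal can be
recovered from the complete observation record with an error that is
bounded on average; otherwise this error grows exponentially. When the
signal itself is hyperbolic, the filter is stable if and only if the
observations determine the tail $\sigma$-field of the signal. For a linear
signal, we show that the latter criterion is valid for all observation
functions precisely when the drift matrix has no imaginary eigenvalue or the
signal is recurrent. Every other controllable linear signal, including
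Brownian motion in $\R^3$, admits an observable model in which the tail is
observed and the filter is nonetheless unstable.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Sigma)$ be a controllable pair of matrices, and suppose that we
wish to estimate $X_t$ from the history of $Y_t$ in the linear model
\begin{equation*}
\begin{split}
	dX_t &= AX_t\,dt+\Sigma\,dW_t,\\
	dY_t &= CX_t\,dt+dV_t,
\end{split}
\end{equation*}
where $W_t$ and $V_t$ are independent standard Wiener processes. Call an
eigenvector of $A$ a \textit{hidden mode} if it is annihilated by $C$, and
assume that no hidden mode has an imaginary eigenvalue (throughout, zero
counts as imaginary). Two things can then happen. If every hidden mode
decays, the model is called \textit{detectable}: the filter forgets the law
of $X_0$ and the estimation error stays bounded, however unstable the signal
may be \cite{OP96}. If some hidden mode grows, the filter remembers the law
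of $X_0$ forever and the error grows exponentially. We will prove that such
an alternative also governs nonlinear filters, and determine its limits.

Our setting is the model
\begin{equation}
\label{eq:model}
\begin{split}
	dX_t &= b(X_t)\,dt+\sigma(X_t)\,dW_t,\\
	dY_t &= h(X_t)\,dt+dV_t,\qquad Y_0=0,
\end{split}
\end{equation}
with Lipschitz coefficients and a controllable signal in $\R^d$. The filter
is called \textit{stable} if its solutions for any two initial laws merge
almost surely in total variation. The absence of hidden modes on the
imaginary axis has a nonlinear counterpart, which we call
\textit{hyperbolicity} (definition \ref{def:hyp}). It is an inequality for
the deterministic system $\dot x=b(x)+u$, $y=h(x)$, and holds, for example,
when arbitrary bounded Lipschitz terms are added to the drift and the
observation function of the linear model above. Denote by $\sF^Y$ the
$\sigma$-field generated by the observations at all times. Our first main
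result (theorem \ref{thm:main}) is that a hyperbolic model has a stable
filter \textit{if and only if} the smoothing error
$\bE|X_t-\bE(X_t|\sF^Y)|^2$ is bounded on average, and that this error grows
exponentially otherwise.

When the signal is hyperbolic without help from the observations, more can
be said. We show (theorem \ref{thm:exchange}) that for every Lipschitz
function $h$
\begin{equation}
\label{eq:exchange}
	\bigcap_{t\ge0}\big(\sF^Y\vee\sigma\{X_s:s\ge t\}\big)=
	\sF^Y\vee\bigcap_{t\ge0}\sigma\{X_s:s\ge t\}\quad\mbox{a.s.},
\end{equation}
so that the filter is stable if and only if the observations determine the
tail $\sigma$-field of the signal. The tail of a linear signal is generated
by the amplitudes of its growing modes. Thus the rule that the unstable
modes must be observed remains exactly correct for an arbitrary nonlinear
sensor. It can also be made explicit. If the unstable eigenvalues
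$\lambda_1>\cdots>\lambda_m$ are real and simple, and a detectable scalar
output is passed through a saturating function $g$, then the filter is
stable if and only if
$$
	\int_1^\infty g'(z)^2\,z^{2\lambda_m/\lambda_1-1}\,dz=\infty
$$
(theorem \ref{thm:test}). Some of these filters are stable even though they
lose track of the signal at an exponential rate.

One might suspect that hyperbolicity is only a convenience of the proof. Our
second main result (theorem \ref{thm:class}) shows that it is not, by
settling the question for all controllable linear signals. The identity
\eqref{eq:exchange} holds for every Lipschitz $h$ if and only if $A$ has no
imaginary eigenvalue or the signal is recurrent. In all remaining cases we
construct a one-to-one observation function for which every unstable mode is
observed and the filter is not stable. In particular, this can happen for
Brownian motion in $\R^d$ when $d\ge3$, and cannot happen when $d\le2$.

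The starting point of this work is the paper of van Handel \cite{vH09a},
which shows that observability implies filter stability on compact state
spaces, and characterizes stability for finite state signals by a
detectability condition. The omission of unstable signals is singled out
there as a major gap. In \cite{vH09b} it is shown that observability is not
enough for such signals, while a uniform version of it is. Uniform
observability is verified for observable linear models, and for diffusions
whose observation function is a small perturbation of an invertible linear
map; a general form of detectability is asked for in
\cite[remark 3.8]{vH09b}. Other results for unstable signals, such as
\cite{BO99,OR05,Sta05,vH08,DGLM}, give sufficient conditions that require
informative observations or coefficients of a special form. Most recently,
Nguyen and Park \cite{NP26} obtained exponential stability in total
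variation for linear detectable models with non-Gaussian initial laws, and
Mehta \cite{Meh26} developed a duality theory for detectability on finite
state spaces. We know of no earlier necessary and sufficient condition on a
class of nonlinear models with unstable signals.

For stationary signals, the exchange of intersection and supremum in
\eqref{eq:exchange} has a long history. It was taken for granted by Kunita
\cite{Kun71}, and the gap was pointed out in \cite{BCL}. It is valid when the
observations are nondegenerate and the signal is ergodic in total variation
\cite{vH09c} (see \cite{TvH14} for infinite dimensional extensions), but
fails for general stationary signals \cite{vH12}. The positive results rest
on stationarity, which is not available here.

Our approach combines two observations. First, the information that the
filter never forgets is insensitive to bounded errors: it can be read off
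from the observations together with a very noisy measurement of the signal at
one late time (proposition \ref{prop:coarse}). The estimate behind this comes
from the coupling method used for Harnack inequalities \cite{ATW,Wan11}.
Second, the smoothing error of a hyperbolic model obeys a differential
inequality that leaves no room between bounded and exponential behavior
(lemma \ref{lem:alt}). The recurrent case requires a different argument,
which adapts the entropy method of Kaimanovich and Vershik \cite{KV83} to the
regeneration times of Nummelin \cite{Num78}. Our counterexamples hide a
discrete variable behind a symmetry, in the spirit of \cite{Kai75,RvH15}.

Section \ref{sec:model} introduces the model and reduces stability to an
identity between $\sigma$-fields. Section \ref{sec:coarse} proves the
principle just described, and section \ref{sec:hyp} applies it to hyperbolic
models. Section \ref{sec:linear} specializes to linear signals and contains
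the integral test. Their complete classification is given in section
\ref{sec:class}.

\begin{rem}
Detectability enters the finite state theory of \cite{vH09a} by allowing the
observations to identify the ergodic class of the signal. As the ergodic
class generates the tail $\sigma$-field of a finite state chain, theorem
\ref{thm:exchange} may be read as the counterpart of that theory for unstable
diffusions.
\end{rem}

\begin{rem}
We obtain no rates of convergence. Nor do we characterize the observation
functions that give a stable filter in the cases where theorem
\ref{thm:class} produces counterexamples.
\end{rem}

\section{The signal-observation model}
\label{sec:model}

In this section we state our assumptions, and express filter stability in
terms of a tail $\sigma$-field.

The signal $X_t\in\R^d$ and the observations $Y_t\in\R^p$ solve
\eqref{eq:model}, where $X_0$, $W$ and $V$ are independent. The following
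conditions are always in force.
\begin{enumerate}
\item The functions $b,\sigma,h$ are globally Lipschitz, and $\sigma$ is
bounded.
\item The signal is \textit{controllable}, in one of two senses:
\begin{enumerate}
\item the matrices $\sigma(x)$ are invertible, with bounded inverse; or
\item $\sigma=\Sigma$ is constant and $b(x)=Ax+\Sigma f(x)$, where $f$ is
Lipschitz and the pair $(A,\Sigma)$ is controllable.
\end{enumerate}
\end{enumerate}
An invertible covariance of the observation noise can be absorbed into $h$.

We write $\bP^\mu$ for the law of $(X,Y)$ on the space of continuous paths
when $X_0\sim\mu$, and abbreviate $\bP^x=\bP^{\delta_x}$ and $\bP=\bP^0$. The
natural filtrations are $\sF^X_t$ and $\sF^Y_t$, and we set
$$
	\sH_t=\sF^Y\vee\sigma\{X_s:s\ge t\},\qquad
	\sT=\bigcap_{t\ge0}\sH_t,\qquad
	\sT^X=\bigcap_{t\ge0}\sigma\{X_s:s\ge t\}.
$$
These $\sigma$-fields are not completed. The letters $K$ and $c$ denote
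positive constants that may change from line to line.

The Markov property states that, given the paths up to time $t$, the shifted
pair $\theta_t(X,Y)=(X_{t+\cdot},Y_{t+\cdot}-Y_t)$ has law $\bP^{X_t}$. We
will combine it with the following remark. If $\xi$ is $\sT$-measurable, then
\begin{equation}
\label{eq:section}
	\xi=\xi_y\circ\theta_t\quad\mbox{at }y=Y_{[0,t]},
\end{equation}
where $\xi_y$ is $\sT$-measurable for every $y$ and depends measurably on
$y$. Indeed, let $\xi_y(X,Y)$ be the value of $\xi$ when the observation path
is the concatenation $y*Y$, and the signal rests at $X_0$ until time $t$ and
then follows $X$.

Controllability and the Lipschitz property of $h$ enter through the next
lemma. Here $D(\,\cdot\,\|\,\cdot\,)$ is the relative entropy.

\begin{lem}
\label{lem:entropy}
For all $x,x'\in\R^d$ we have
$D(\bP^x|_{\sH_1}\,\|\,\bP^{x'}|_{\sH_1})\le K|x-x'|^2$.
\end{lem}

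\begin{proof}
Let $(X,Y)$ solve \eqref{eq:model} with $X_0=x$. We claim that there are
adapted processes $X'$ and $u$, with $X_0'=x'$ and with $X'_t=X_t$, $u_t=0$
for $t\ge1$, such that
$$
	dX_t'=b(X_t')\,dt+\sigma(X_t')(dW_t+u_t\,dt),\quad
	\bE\int_0^1(|u_t|^2+|X_t-X_t'|^2)\,dt\le K|x-x'|^2.
$$
In case (a), solve this equation on $[0,1[$ with the feedback
$u_t=\sigma(X_t')^{-1}(X_t-X_t')/(1-t)$. By It\^o's formula,
$m(t)=\bE|X_t-X_t'|^2$ satisfies $\dot m\le(K-2/(1-t))m$. Therefore
$m(t)\le K(1-t)^2|x-x'|^2$, which gives the required bound and $X'_1=X_1$.
In case (b), choose a deterministic control $w$ with
$\int_0^1|w_t|^2dt\le K|x-x'|^2$ that steers $\dot a=Aa+\Sigma w$ from
$a_0=x'-x$ to $a_1=0$. Then take $X'=X+a$ and $u=w+f(X)-f(X')$ on $[0,1]$.

Put $v=h(X)-h(X')$. The pair $(X',Y)$ solves \eqref{eq:model} with initial
point $x'$ and driving process $(W,V)+\int_0^\cdot(u,v)\,dt$. By Girsanov's
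theorem, the law of this driving process has relative entropy at most
$\frac12\bE\int_0^1(|u_t|^2+|v_t|^2)\,dt$ with respect to Wiener measure
\cite[proposition 1]{Leh13}. The same bound then holds for the law of
$(X',Y)$ with respect to $\bP^{x'}$. That law agrees with $\bP^x$ on
$\sH_1$.
\end{proof}

It follows that all the measures $\bP^\mu$ have the same null sets in
$\sH_1$. \textit{Equalities and inclusions between sub-$\sigma$-fields of
$\sH_1$ are understood up to these null sets.} Denote by
$\pi_t^\mu=\bP^\mu(X_t\in\cdot\,|\sF_t^Y)$ the filter, in its version with
weakly right-continuous paths \cite[lemma 2.3]{vH09b}, and by $\|\cdot\|$ the
total variation norm.

\begin{defn}
The filter is \textit{stable} if $\|\pi_t^\mu-\pi_t^\nu\|\to0$ a.s.\ as
$t\to\infty$ for all probability measures $\mu,\nu$ on $\R^d$.
\end{defn}

This is the total variation form of what is called strong stability in
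\cite{vH09a}. The following reduction is essentially known
\cite{COC99,BCL,vH09c}. We prove it in the form that we need.

\begin{lem}
\label{lem:tail}
Let $\Lambda$ and $\varrho$ be the densities of $\bP^\mu$ with respect to
$\bP^\nu$ on $\sT$ and on $\sF^Y$, respectively. As $t\to\infty$ through the
rationals,
\begin{equation}
\label{eq:limit}
	\|\pi_t^\mu-\pi_t^\nu\|\to\bE^\nu(|\Lambda/\varrho-1|\,|\sF^Y)
	\quad\mbox{a.s.},
\end{equation}
and if the limit is zero, the convergence holds through all real times.
The filter is stable if and only if $\sT=\sF^Y$.
\end{lem}

\begin{proof}
For $t\ge1$, let $\Lambda_t$ and $\varrho_t$ be the densities on $\sH_t$ and
on $\sF_t^Y$. By the Markov property, $\Lambda_t$ is a function of
$(X_t,Y_{[0,t]})$. The Bayes formula therefore gives
$$
	\varrho_t\,\|\pi_t^\mu-\pi_t^\nu\|=
	\bE^\nu(|\Lambda_t-\varrho_t|\,|\sF_t^Y).
$$
We have $\Lambda_t\to\Lambda$ in $L^1$ and $\varrho_t\to\varrho>0$ a.s. For
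$t\ge s$, as $\Lambda_t-\Lambda=\bE^\nu(\Lambda_s-\Lambda|\sH_t)$,
$$
	\bE^\nu(|\Lambda_t-\Lambda|\,|\sF_t^Y)\le
	\bE^\nu(|\Lambda_s-\Lambda|\,|\sF_t^Y)
	\xrightarrow{t\to\infty}\bE^\nu(|\Lambda_s-\Lambda|\,|\sF^Y).
$$
Letting $s\to\infty$, we see that $\Lambda_t$ may be replaced by $\Lambda$.
The functions $r\mapsto\bE^\nu(|\Lambda-r|\,|\sF_t^Y)$ are $1$-Lipschitz and
converge a.s.\ at every rational $r$, so \eqref{eq:limit} follows. The
assertion on real times holds because the filters are right-continuous and
the total variation norm is weakly lower semicontinuous.

If $\sT=\sF^Y$, then $\Lambda=\varrho$ and the filter is stable. Conversely,
stability gives $\Lambda=\varrho$ for all $\mu,\nu$. Hence
$\bE^x(\xi|\sF^Y)=\bE(\xi|\sF^Y)$ for every $x$ and every bounded
$\sT$-measurable $\xi$. Applying this to $\xi_y$ in \eqref{eq:section}, we
find that $\bE(\xi|\sF^Y\vee\sF_t^X)$ equals
$\bE(\xi_y|\sF^Y)\circ\theta_t$ at $y=Y_{[0,t]}$, which is
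$\sF^Y$-measurable. So is its limit $\xi$ as $t\to\infty$.
\end{proof}

\section{Coarse estimates and filter stability}
\label{sec:coarse}

An event in $\sT$ is nearly determined by the observations together with the
exact position of the signal at a late time. We now show that a rough idea of
this position is just as good.

\begin{prop}
\label{prop:coarse}
Let $\sG\supset\sF^Y$ be a $\sigma$-field. Suppose that there are times
$t_n\to\infty$ and $\sG$-measurable random vectors $\hat X_n$ such that the
sequence $X_{t_n}-\hat X_n$ is tight under $\bP$. Then $\sT\subset\sG$ up to
$\bP$-null sets.
\end{prop}

\begin{proof}
Let $\xi$ be the indicator of an event in $\sT$. By the Markov property
$\bE(\xi|\sF^Y\vee\sF_t^X)$ is a function of $(X_t,Y)$, and it converges to
$\xi$. Rounding it, we obtain measurable functions $f_t$ with values in
$\{0,1\}$ such that
$$
	\varepsilon_t=\bP(f_t(X_t,Y)\ne\xi)\xrightarrow{t\to\infty}0.
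$$
Fix $L>0$. On an extension of the probability space, let $N$ be a standard
Gaussian vector and $U$ a uniform variable, independent of each other and of
$(X,Y)$. Introduce the noisy measurement $R=X_t+LN$, and choose a measurable
map $\Phi_t$ such that $X'=\Phi_t(Y_{[0,t]},R,U)$ is a sample from the
conditional law of $X_t$ given $(Y_{[0,t]},R)$. Then $(Y_{[0,t]},R,X')$ has
the same law as $(Y_{[0,t]},R,X_t)$. In particular,
$\bE|X'-X_t|^2\le4dL^2$.

We first show that $X'$ can take the place of $X_t$:
\begin{equation}
\label{eq:replace}
	\bP(f_t(X',Y)\ne\xi)\xrightarrow{t\to\infty}0.
\end{equation}
With the notation of \eqref{eq:section}, let
$q(y,x,x')=\bP^x(f_t(x',y*Y)\ne\xi_y)$. The variable $X'$ is constructed from
the paths up to time $t$ and from independent randomness. Thus the Markov
property and the above equality in law give
\begin{equation*}
\begin{split}
	&\bP(f_t(X',Y)\ne\xi)=\bE\,q(Y_{[0,t]},X_t,X'),\\
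	&\bE\,q(Y_{[0,t]},X',X')=\bE\,q(Y_{[0,t]},X_t,X_t)=\varepsilon_t.
\end{split}
\end{equation*}
For probability measures $P,Q$, an event $F$ and $\lambda>0$, the variational
formula for relative entropy yields
$\lambda P(F)\le D(P\|Q)+e^\lambda Q(F)$. The event that defines $q$ belongs
to $\sH_1$, so lemma \ref{lem:entropy} shows that
$$
	\lambda\,q(y,x,x')\le K|x-x'|^2+e^\lambda q(y,x',x').
$$
Hence the probability in \eqref{eq:replace} is at most
$(4dKL^2+e^\lambda\varepsilon_t)/\lambda$. Letting $t\to\infty$ and then
$\lambda\to\infty$ proves \eqref{eq:replace}.

Now take $t=t_n$, and simulate the measurement by $\hat R=\hat X_n+LN$. Given
$(X,Y,U)$, the variables $R$ and $\hat R$ are Gaussian, and their laws differ
on any event by at most $1\wedge(|X_t-\hat X_n|/L)$. Therefore
$\psi_n=f_t(\Phi_t(Y_{[0,t]},\hat R,U),Y)$ satisfies
$$
	\limsup_{n\to\infty}\bE|\psi_n-\xi|\le
	\sup_n\bE\big(1\wedge(|X_{t_n}-\hat X_n|/L)\big).
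$$
Averaging $\psi_n$ over $(N,U)$ produces a $\sG$-measurable variable for
which the same bound holds. By tightness, the right hand side tends to zero
as $L\to\infty$. Thus $\xi$ is an $L^1$ limit of $\sG$-measurable variables.
\end{proof}

\begin{cor}
\label{cor:coarse}
If $\liminf_{t\to\infty}\bE|X_t-\bE(X_t|\sF^Y)|^2<\infty$, then the filter is
stable.
\end{cor}

\begin{proof}
Take $\sG=\sF^Y$ and apply lemma \ref{lem:tail}.
\end{proof}

It is essential in what follows that the estimates $\hat X_n$ need not be
causal, and that $\sG$ may contain more than the observations. The choice
$\hat X_n=0$ shows that tight signals have stable filters, which recovers the
ergodic theorem of \cite{vH09c} for the present class of diffusions.

\section{Hyperbolic models}
\label{sec:hyp}

This section establishes a converse to corollary \ref{cor:coarse}. The
hypothesis concerns the control system
\begin{equation}
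\label{eq:control}
	\dot x=b(x)+u.
\end{equation}
It expresses that two trajectories with similar outputs cannot remain far
apart for long unless they end far apart.

\begin{defn}
\label{def:hyp}
The model is \textit{hyperbolic} if there is a constant $K$ such that any two
solutions $x,x'$ of \eqref{eq:control}, with inputs $u,u'$ and with
$x_0=x'_0$, satisfy for $T\ge1$
\begin{multline}
\label{eq:hyp}
	\int_0^T|x_t-x'_t|^2\,dt\le K\,|x_T-x'_T|^2\\
	+K\int_0^T\big(1+|u_t|^2+|u'_t|^2+|h(x_t)-h(x'_t)|^2\big)\,dt.
\end{multline}
The \textit{signal is hyperbolic} if this holds with $h=0$.
\end{defn}

Without the term $|x_T-x'_T|^2$, this would be an integral form of the
deterministic detectability condition of Sontag and Wang \cite{SW97}. With
it, the inequality leaves open whether the model is detectable, and rules out
only the borderline case.

\begin{prop}
\label{prop:hypex}
Each of the following conditions implies hyperbolicity.
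\begin{enumerate}
\item The functions $b(x)-Ax$ and $h(x)-Cx$ are bounded, where $(A,C)$ has no
hidden mode with an imaginary eigenvalue.
\item For some symmetric matrix $Q$, of any signature, and all $x,x'$,
$$
	\langle Q(x-x'),b(x)-b(x')\rangle\ge
	|x-x'|^2-K(1+|h(x)-h(x')|^2).
$$
\end{enumerate}
In particular, the signal is hyperbolic if $b(x)-Ax$ is bounded and $A$ has
no imaginary eigenvalue, or if (2) holds with $h=0$.
\end{prop}

\begin{proof}
Let $z=x-x'$, and let $r^2$ be the integrand on the right hand side of
\eqref{eq:hyp}. In the first case, pole placement gives a matrix $G$ such
that $A-GC$ has no imaginary eigenvalue, and $\dot z=(A-GC)z+w$ with
$|w|\le Kr$. Solve for the stable component of $z$ forward from time $0$, and
for the unstable component backward from time $T$. Young's convolution
inequality then yields \eqref{eq:hyp}. In the second case
$\frac{d}{dt}\langle Qz,z\rangle\ge|z|^2-Kr^2$, and it suffices to integrate.
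\end{proof}

For a linear model, condition (1) is also necessary: excite a hidden mode
with imaginary eigenvalue to a large amplitude, and let $T$ be large.

To apply \eqref{eq:hyp} to the stochastic model, we must know that $h(X_t)$
can be estimated. This is not obvious, as $h(X_t)$ may be both large and
rapidly oscillating.

\begin{lem}
\label{lem:duncan}
For $T\ge1$ we have
$\int_0^T\bE|h(X_t)-\bE(h(X_t)|\sF_t^Y)|^2\,dt\le KT$.
\end{lem}

\begin{proof}
We may assume that $T$ is an integer. By Duncan's theorem \cite{Dun70}, the
integral is twice the mutual information between $X$ and $Y_{[0,T]}$. This
information can only increase if we also reveal $R_n=X_n+N_n$, $0\le n\le T$,
where the $N_n$ are independent standard Gaussian vectors. It is therefore at
most the expected relative entropy of the conditional law of
$(R,Y_{[0,T]})$ given $X$, with respect to any fixed probability measure.

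Let $\varphi_s$ be the flow of $\dot x=b(x)$. We use the measure under which
$R_0$ and the variables $R_{n+1}-\varphi_1(R_n)$ are independent standard
Gaussian vectors and, given $R$, the process $Y$ is a Wiener process with
drift $h(\varphi_{t-n}(R_n))$ on $[n,n+1]$. The resulting bound on the
information is
$$
	\frac12\sum_{n<T}\bE\Big(|X_{n+1}-\varphi_1(R_n)|^2+
	\int_0^1|h(X_{n+s})-h(\varphi_s(R_n))|^2\,ds\Big).
$$
As $b$ is Lipschitz and $\sigma$ is bounded, Gronwall's lemma gives
$\bE|X_{n+s}-\varphi_s(R_n)|^2\le K$ for all $n$ and $s\le1$. Each term of
the sum is thus bounded by a constant.
\end{proof}

For a $\sigma$-field $\sG$, define the accumulated error
$$
	\cE_T(\sG)=\int_0^T\bE|X_t-\bE(X_t|\sG)|^2\,dt.
$$

\begin{lem}
\label{lem:alt}
Suppose either that the model is hyperbolic and $\sG\supset\sF^Y$, or that
the signal is hyperbolic and $\sG$ is arbitrary. There is a constant
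$\kappa>0$, not depending on $\sG$, such that either
\begin{equation}
\label{eq:first}
	\cE_T(\sG)\le\kappa(T+\kappa)\quad\mbox{for all }T\ge1,
\end{equation}
or $\liminf_{T\to\infty}e^{-T/\kappa}\cE_T(\sG)>0$.
\end{lem}

\begin{proof}
Let $X,X'$ be two copies of the signal that are conditionally independent
given $\sG$, and write $F(T)=\cE_T(\sG)$. Then $F$ is continuously
differentiable, and $\bE|X_t-X_t'|^2=2\dot F(t)$. Define
$$
	x_t=\int_0^te^{-(t-s)}(X_s+b(X_s))\,ds,\qquad
	N_t=X_t-x_t=\int_0^te^{-(t-s)}\sigma(X_s)\,dW_s.
$$
We have $\sup_t\bE|N_t|^2<\infty$. Moreover, $x_t$ solves \eqref{eq:control}
with $u=b(X)-b(x)+N$, and $|u|\le K|N|$. Define $x'$ from $X'$ in the same
way. Applying \eqref{eq:hyp} to $x,x'$ and taking expectations, we obtain
$$
	F(T)\le K\Big(T+\dot F(T)+\int_0^T\bE|h(X_t)-h(X_t')|^2\,dt\Big).
$$
The last term is absent if the signal is hyperbolic. If $\sG\supset\sF^Y$,
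its integrand is
$$
	2\,\bE|h(X_t)-\bE(h(X_t)|\sG)|^2\le
	2\,\bE|h(X_t)-\bE(h(X_t)|\sF_t^Y)|^2,
$$
and lemma \ref{lem:duncan} applies. In both cases
$F(T)\le\kappa(T+\dot F(T))$ for $T\ge1$. This says that
$e^{-T/\kappa}(F(T)-\kappa T-\kappa^2)$ is nondecreasing on $[1,\infty[$.
Either this function is never positive, or it is eventually bounded below by
a positive constant.
\end{proof}

\begin{cor}
\label{cor:alt}
If the model is hyperbolic, then \eqref{eq:first} holds for $\sG=\sT$. If the
signal is hyperbolic, then it holds for $\sG=\sT^X$.
\end{cor}

\begin{proof}
The error given $\sH_s$ vanishes after time $s$. Hence $\cE_T(\sH_s)$ is
bounded in $T$, and \eqref{eq:first} must hold for $\sG=\sH_s$. As $\kappa$
does not depend on $s$, we may let $s\to\infty$ by reverse martingale
convergence. The same argument applies to $\sigma\{X_t:t\ge s\}$.
\end{proof}

We can now prove the two main results on hyperbolic models.

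\begin{thm}
\label{thm:main}
For a hyperbolic model, exactly one of the following holds.
\begin{enumerate}
\item The filter is stable, and
$\limsup_{T\to\infty}T^{-1}\cE_T(\sF^Y)<\infty$.
\item The filter is not stable, and
$\liminf_{T\to\infty}T^{-1}\log\cE_T(\sF^Y)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
If \eqref{eq:first} holds for $\sG=\sF^Y$, the filter is stable by corollary
\ref{cor:coarse}. If it fails, then $\cE_T(\sF^Y)$ grows exponentially by
lemma \ref{lem:alt}. In this case $\sF^Y\ne\sT$ by corollary \ref{cor:alt},
and the filter is not stable by lemma \ref{lem:tail}.
\end{proof}

\begin{thm}
\label{thm:exchange}
If the signal is hyperbolic, then $\sT=\sF^Y\vee\sT^X$ for every Lipschitz
observation function. The filter is stable if and only if
$\sT^X\subset\sF^Y$.
\end{thm}

\begin{proof}
By corollary \ref{cor:alt}, the error of the estimate $\bE(X_t|\sT^X)$ is
bounded in $L^2$ along some sequence $t_n\to\infty$. Proposition
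\ref{prop:coarse} gives $\sT\subset\sF^Y\vee\sT^X$, and the reverse inclusion
is trivial. Now apply lemma \ref{lem:tail}.
\end{proof}

\begin{cor}
\label{cor:det}
If \eqref{eq:hyp} holds without the term $|x_T-x'_T|^2$, then the filter is
stable. This is the case, in particular, if $b(x)-Ax$ and $h(x)-Cx$ are
bounded and $(A,C)$ is detectable.
\end{cor}

\begin{proof}
The proof of lemma \ref{lem:alt} now gives $\cE_T(\sF^Y)\le KT$. For the
second statement, choose $G$ in the proof of proposition \ref{prop:hypex} so
that $A-GC$ has no unstable component.
\end{proof}

\begin{cor}
\label{cor:mono}
If a hyperbolic model has a stable filter, then the filter remains stable
when further Lipschitz observations are added or the observation noise is
reduced.
\end{cor}

\begin{proof}
Both operations preserve hyperbolicity, and neither increases
$\cE_T(\sF^Y)$.
\end{proof}

\section{Linear signals}
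\label{sec:linear}

From now on the signal is linear,
$$
	dX_t=AX_t\,dt+\Sigma\,dW_t,
$$
with $(A,\Sigma)$ controllable, while $h$ remains an arbitrary Lipschitz
function. In this case the tail $\sigma$-field can be computed, and theorem
\ref{thm:exchange} becomes quite concrete.

\subsection{The unstable mode}

Decompose $\R^d=E_s\oplus E_c\oplus E_u$ according to whether the eigenvalues
of $A$ have negative, zero or positive real part, and let $P_s,P_c,P_u$ be
the spectral projections. The \textit{unstable mode} is
$$
	\Xi=\lim_{t\to\infty}e^{-At}P_uX_t=
	P_uX_0+\int_0^\infty e^{-As}P_u\Sigma\,dW_s.
$$
Under $\bP$ it is a nondegenerate Gaussian vector in $E_u$. We will use
repeatedly that a family of Gaussian processes on unit intervals, whose
suprema have uniformly Gaussian tails, grows at most logarithmically by the
Borel--Cantelli lemma. For example, $\bP$-a.s.
\begin{equation}
\label{eq:log}
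	P_sX_t=O(\log t),\qquad P_uX_t=e^{At}\Xi+O(\log t).
\end{equation}
Constants implied by the symbol $O$ may depend on the sample path.

The following lemma is a form of the Liouville theorem for
Ornstein--Uhlenbeck processes; compare \cite{PZ04}.

\begin{lem}
\label{lem:liouville}
$\sT^X=\sigma\{\Xi\}$.
\end{lem}

\begin{proof}
Clearly $\Xi$ is $\sT^X$-measurable. For the converse, we work under $\bP$
and write $W(\varphi)=\int_0^\infty\varphi_s\cdot dW_s$. Let $G_T$ be the
closed subspace of those $\varphi\in L^2$ that agree on $[0,T]$ with
$\Sigma^*e^{-A^*s}\eta$ for some $\eta\in\R^d$. For $t\ge T$, every component
of $X_t$ has the form $W(\varphi)$ with $\varphi\in G_T$. The orthogonal
projections onto $G_T$ converge strongly to the projection onto
$G=\bigcap_TG_T$. By computing conditional expectations of the variables
$e^{W(\varphi)}$, whose span is dense, we see that
$\bigcap_T\sigma\{W(\varphi):\varphi\in G_T\}$ is generated by $W(\varphi)$,
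$\varphi\in G$.

By controllability, the norm of $\Sigma^*e^{-A^*s}\eta$ in $L^2[0,1]$ is
comparable to $|\eta|$. Thus any $\varphi\in G$ equals
$\Sigma^*e^{-A^*s}\eta$ for a single $\eta$, and $e^{-A^*s}\eta$ is square
integrable on $[0,\infty[$. This forces $\eta=P_u^*\eta$, so that
$W(\varphi)=\eta\cdot\Xi$.
\end{proof}

\begin{cor}
\label{cor:lin}
Suppose that $E_c=\{0\}$. The filter is stable if and only if $\Xi$ is
$\sF^Y$-measurable. In general, along rational times,
$$
	\|\pi_t^\mu-\pi_t^\nu\|\to
	\|\bP^\mu(\Xi\in\cdot\,|\sF^Y)-\bP^\nu(\Xi\in\cdot\,|\sF^Y)\|
	\quad\mbox{a.s.}
$$
\end{cor}

\begin{proof}
The signal is hyperbolic, so $\sT=\sF^Y\vee\sigma\{\Xi\}$. Insert this in
\eqref{eq:limit}.
\end{proof}

In other words, all that the filter retains of its initial law is its opinion
about the unstable mode.

\subsection{An explicit criterion}

We illustrate the result for a linear output that passes through a saturating
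sensor. Suppose that $E_c=\{0\}$, and that the eigenvalues of $A$ on $E_u$
are real and simple, say $\lambda_1>\cdots>\lambda_m>0$ with $m\ge1$. Let $C$
be a row vector such that $(A,C)$ is detectable, and let
$g\in C^1(\R)$ be odd, nondecreasing, and concave on $[0,\infty[$.

\begin{thm}
\label{thm:test}
The filter for the observation function $h(x)=g(Cx)$ is stable if and only if
$\int_1^\infty g'(z)^2\,z^{2\lambda_m/\lambda_1-1}\,dz=\infty$.
\end{thm}

\begin{proof}
Normalize the eigenvectors $v_j$ by $Cv_j=1$, and write
$\Xi=\sum_j\beta_jv_j$. By \eqref{eq:log} we have
$CX_t=\sum_j\beta_je^{\lambda_jt}+O(\log t)$. For any $M>0$, the substitution
$z=Me^{\lambda_1t}$ shows that the integral in the statement diverges if and
only if
\begin{equation}
\label{eq:div}
	\int_0^\infty e^{2\lambda_mt}\,g'(Me^{\lambda_1t})^2\,dt=\infty.
\end{equation}

Assume \eqref{eq:div}. We show by induction that each $\beta_j$ is
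$\sF^Y$-measurable. Suppose that $\beta_1,\ldots,\beta_{j-1}$ are. For
rational $q<q'$, define
$$
	s_t(q)=g\Big(\sum_{i<j}\beta_ie^{\lambda_it}+qe^{\lambda_jt}\Big),
	\qquad \Delta_t=s_t(q')-s_t(q).
$$
As $g'(z)$ is nonincreasing in $|z|$, we have
$\Delta_t\ge(q'-q)e^{\lambda_mt}g'(Me^{\lambda_1t})$ with
$M=|q|+|q'|+\sum_{i<j}|\beta_i|$. Hence $\int_0^\infty\Delta_t^2\,dt=\infty$.
The statistic
$$
	\Theta_T=\int_0^T\Delta_t\,(dY_t-s_t(q)\,dt)\Big/
	\int_0^T\Delta_t^2\,dt
$$
is defined pathwise, since $\Delta_t$ is differentiable, and it is
$\sF^Y$-measurable. Conditionally on $X$, the contribution of the noise $V$
tends to zero a.s.\ by the law of large numbers for martingales. If
$\beta_j>q'$, then $h(X_t)\ge s_t(q')$ for large $t$, and
$\liminf\Theta_T\ge1$. If $\beta_j<q$, then $h(X_t)\le s_t(q)$ for large $t$,
and $\limsup\Theta_T\le0$. These tests determine $\beta_j$. The filter is
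therefore stable by corollary \ref{cor:lin}.

Now assume that \eqref{eq:div} fails. With $X_0=0$, the process
$X'_t=X_t+e^{\lambda_mt}v_m$ is the signal started at $v_m$, and its unstable
mode is $\Xi+v_m$. On the event $\{\beta_1>0\}$, which has probability $1/2$,
we have for large $t$
$$
	|h(X'_t)-h(X_t)|\le e^{\lambda_mt}\,g'(\beta_1e^{\lambda_1t}/2),
$$
and this is square integrable. By the Cameron--Martin theorem, the
conditional laws given $W$ of the observations of $X$ and of $X'$ are
equivalent on this event. If we had $\Xi=\psi(Y)$ a.s.\ for a measurable
$\psi$, this identity would hold under both $\bP$ and $\bP^{v_m}$, and it
would follow that $\Xi=\Xi+v_m$. Thus the filter is not stable.
\end{proof}

If $g'(z)$ is of order $z^{\alpha-1}$ at infinity, the criterion reads
$\alpha\ge1-\lambda_m/\lambda_1$. A sensor that compresses too strongly thus
allows a fast unstable mode to mask a slow one.

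\begin{rem}
For $dX_t=X_t\,dt+dW_t$, the filter is stable when $h=\mathrm{arsinh}$ and
unstable when $h=\arctan$. The first of these filters is very inaccurate.
Indeed, on $\{\Xi>0\}$ the signals started at $0$ and at $t^{-1/2}$ have
outputs whose distance in $L^2[0,t]$ stays bounded, although the signals
themselves are $e^t/\sqrt t$ apart at time $t$. This is why theorem
\ref{thm:main} must be stated for the smoothing error, and not for the
filtering error.
\end{rem}

\section{A complete characterization for linear signals}
\label{sec:class}

It remains to see what happens when $A$ has imaginary eigenvalues. The
dimension $p$ of the observations is arbitrary in the following statement.

\begin{thm}
\label{thm:class}
For a controllable linear signal, the following are equivalent.
\begin{enumerate}
\item $\sT=\sF^Y\vee\sT^X$ for every Lipschitz function $h$.
\item For every Lipschitz function $h$, the filter is stable if and only if
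the unstable mode $\Xi$ is $\sF^Y$-measurable.
\item Either $E_c=\{0\}$; or $E_u=\{0\}$, $\dim E_c\le2$, and $A$ is
semisimple on $E_c$.
\end{enumerate}
If these conditions fail, there is a one-to-one Lipschitz function $h$ such
that $\Xi$ is $\sF^Y$-measurable and the filter is not stable.
\end{thm}

The second alternative in (3) is the classical condition for recurrence of
the signal \cite{Dym66,Eri71}. Note also that a model with one-to-one $h$ is
observable in the sense of \cite{vH09a}: the law of $Y$ determines that of
$\int_0^\cdot h(X_s)\,ds$ by deconvolution, and hence the law of $h(X_0)$.

\subsection{Sufficiency: recurrent signals}

\textit{In this subsection we assume that the second alternative in (3)
holds.} We will show that the filter is then stable for every $h$. Let $\nu$
be the uniform law on the unit ball $\mathbb{B}$ of $\R^d$.

\begin{lem}
\label{lem:minor}
There are $\varepsilon>0$ and a probability measure $\eta$ such that
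$\bP^x((X_1,Y_{[0,1]})\in\cdot\,)\ge\varepsilon\,\nu\otimes\eta$ for all
$x\in\mathbb{B}$.
\end{lem}

\begin{proof}
Given $X_0=x$ and $X_1=z$, the signal on $[0,1]$ is the sum of a linear
function of $(x,z)$ and a centered Gaussian process whose law does not depend
on $(x,z)$. The conditional mean $m_s(x,z)$ of $h(X_s)$ is therefore
Lipschitz in $(x,z)$, uniformly in $s$. For $x,z\in\mathbb{B}$, Girsanov's
theorem and Jensen's inequality show that the conditional density of
$Y_{[0,1]}$ with respect to Wiener measure is at least
$$
	\exp\Big(\int_0^1m_s(x,z)\cdot dy_s-K\Big).
$$
Under Wiener measure the stochastic integral is a Gaussian field in $(x,z)$,
and it has a continuous version by Kolmogorov's criterion. Hence there is a
set of paths $y$, of positive Wiener measure, on which this field is
uniformly bounded over $\mathbb{B}\times\mathbb{B}$. Let $\eta$ be Wiener
measure conditioned on that set, and note that the transition density of the
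signal is bounded below on $\mathbb{B}\times\mathbb{B}$.
\end{proof}

We now apply the splitting technique of \cite{Num78}. Attach marks
$J_n\in\{0,1\}$, $n\ge1$, that are conditionally independent given $(X,Y)$.
If $X_{n-1}\notin\mathbb{B}$, put $J_n=0$. Otherwise, let the conditional
probability of $J_n=1$ be the density of $\varepsilon\,\nu\otimes\eta$ with
respect to the law in lemma \ref{lem:minor} at $x=X_{n-1}$, evaluated at
$(X_1,Y_{[0,1]})\circ\theta_{n-1}$. We retain only the data
$((X_n)_{n\ge0},Y,(J_n)_{n\ge1})$, on which $\theta_n$ acts in the obvious
way, and we work under $\bP^\nu$. Let
$$
	\sP_n=\sigma\{X_0,\ldots,X_{n-1},\,Y_{[0,n]},\,J_1,\ldots,J_n\}.
$$
On $\{J_n=1\}$, the shifted data have conditional law $\bP^\nu$ given
$\sP_n$. Thus the successive times $\tau_1<\tau_2<\cdots$ at which $J_n=1$,
together with $\tau_0=0$, cut the data into independent and identically
distributed cycles.

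\begin{lem}
\label{lem:return}
$\bP^\nu(\tau_1>t)\le K/\log t$ for $t\ge2$.
\end{lem}

\begin{proof}
Given $X_0\in\mathbb{B}$, the vector $X_n$ is Gaussian with bounded mean. Its
covariance $\Gamma_n$ satisfies $\Gamma_n\ge\Gamma_1>0$. In a basis adapted
to $E_s\oplus E_c$, at most two diagonal entries of $\Gamma_n$ are unbounded,
and these are $O(n)$. Hence $\det\Gamma_n\le Kn^2$, and
$$
	u_n=\bP^\nu(J_n=1)=\varepsilon\,\bP^\nu(X_{n-1}\in\mathbb{B})\ge c/n.
$$
Put $u_0=1$, and decompose according to the last regeneration up to time $n$:
$$
	1=\sum_{k=0}^nu_k\,\bP^\nu(\tau_1>n-k)\ge c\log n\;\bP^\nu(\tau_1>n).
	\qedhere
$$
\end{proof}

\begin{prop}
\label{prop:rec}
The filter is stable for every Lipschitz function $h$.
\end{prop}

\begin{proof}
Let $\sS=\bigcap_n(\sF^Y\vee\sigma\{X_k,J_k:k\ge n\})$. It suffices to prove
that $\sS=\sF^Y$ under $\bP^\nu$. Indeed, for any $\mu$ the density
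$\Lambda=\lim_n\Lambda_n$ in the proof of lemma \ref{lem:tail} is
$\sS$-measurable, so $\pi_t^\mu$ will then merge with $\pi_t^\nu$.

Write $p(i)=\bP^\nu(\tau_1=i|\sF^Y)$ and $\tilde p(i)=\bP^\nu(\tau_1=i|\sS)$.
The decomposition \eqref{eq:section} applies to $\sF^Y$ and to $\sS$.
Together with the regeneration property, it has two consequences.
\begin{enumerate}
\item[(i)] Given $\tau_1,\ldots,\tau_k$ and $\sF^Y$, the law of
$\tau_{k+1}-\tau_k$ is $p\circ\theta_{\tau_k}$. Given
$\tau_1,\ldots,\tau_k$ and $\sS$, it is $\tilde p\circ\theta_{\tau_k}$.
\item[(ii)] For bounded $\sS$-measurable $\xi$, the variable
$\bE^\nu(\xi|\sF^Y\vee\sP_{\tau_N})$ is a function of $(\tau_N,Y)$.
\end{enumerate}
Let $f=\log(\tilde p(\tau_1)/p(\tau_1))$. By (i), the exponential of
$\sum_{k<N}f\circ\theta_{\tau_k}$ is the ratio of the conditional
probabilities, given $\sS$ and given $\sF^Y$, of the realized value of
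$(\tau_1,\ldots,\tau_N)$. By (ii), this vector is independent of $\sS$ given
$(\tau_N,Y)$, so the ratio is unchanged if the vector is replaced by
$\tau_N$. With $q_N(j)=\bP^\nu(\tau_N=j|\sF^Y)$, we obtain
\begin{equation}
\label{eq:smb}
	\frac1N\sum_{k<N}f\circ\theta_{\tau_k}\le-\frac1N\log q_N(\tau_N).
\end{equation}
As $\bE^\nu e^{-f}\le1$, the negative part of $f$ is integrable. The cycles
are independent and identically distributed, so by the ergodic theorem the
left hand side converges a.s.\ to
$I=\bE^\nu f=\bE^\nu D(\tilde p\|p)\in[0,\infty]$.

Fix $\delta>0$. By lemma \ref{lem:return},
$$
	\bP^\nu(\tau_N\le Ne^{\delta N})\ge
	\Big(1-\frac{K}{\delta N}\Big)^N\xrightarrow{N\to\infty}
	e^{-K/\delta}>0.
$$
On the other hand, summing over the possible values of $\tau_N$,
$$
	\bP^\nu\big(\tau_N\le Ne^{\delta N},\ q_N(\tau_N)\le e^{-2\delta N}\big)
	\le Ne^{-\delta N}\xrightarrow{N\to\infty}0.
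$$
Thus the right hand side of \eqref{eq:smb} is at most $2\delta$ with
probability bounded away from zero. As $I$ is a constant, $I\le2\delta$. It
follows that $I=0$, that is, $\tilde p=p$.

By (i), the vector $(\tau_1,\ldots,\tau_N)$ is now independent of $\sS$ given
$\sF^Y$. Using (ii), we conclude that for bounded $\sS$-measurable $\xi$
$$
	\bE^\nu(\xi|\sF^Y)=\bE^\nu(\xi|\sF^Y\vee\sigma\{\tau_N\})=
	\bE^\nu(\xi|\sF^Y\vee\sP_{\tau_N})\xrightarrow{N\to\infty}\xi.
	\qedhere
$$
\end{proof}

\subsection{Necessity: no unstable modes}

When (3) fails, we must exhibit a $\sT$-measurable variable $S$ that is not a
function of the observations. We work under $\bP$. In the first construction
the observations follow the signal up to sign, and the signal leaves the
origin too quickly for the sign to be forgotten.

\begin{lem}
\label{lem:sign}
Suppose that $E_u=\{0\}$ and that (3) fails. For the observation function
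$$
	h(x)=\frac{zz^*}{\sqrt{1+|z|^2}},\qquad z=P_cx,
$$
with values in the symmetric matrices, we have $\sT\ne\sF^Y$. Moreover,
$\int_0^\infty e^{-|X_t|^2}dt<\infty$ a.s.
\end{lem}

\begin{proof}
Let $Z=P_cX$ and $k=\dim E_c$, and let $\Gamma_t$ be the covariance of $Z_t$
on $E_c$. We claim that $\det\Gamma_t\ge ct^3$ for $t\ge1$. We have
$\Gamma_n=\sum_{j<n}e^{Aj}\Gamma_1e^{A^*j}$, and $e^A$ has determinant one on
$E_c$. Minkowski's determinant inequality gives
$\det\Gamma_n\ge n^k\det\Gamma_1$, which proves the claim if $k\ge3$.
Otherwise $k=2$, and $A$ is nilpotent and nonzero on $E_c$. By
controllability, some column $v$ of $P_c\Sigma$ has $Av\ne0$. Then
$\Gamma_t\ge\int_0^t(v+sAv)(v+sAv)^*ds$, whose determinant is a positive
multiple of $t^4$.

The density of $Z_t$ is thus at most $Kt^{-3/2}$. This proves the last
assertion of the lemma. It also shows, by the Borel--Cantelli lemma, that for
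each $\delta>0$ a.s.
$$
	|Z_{n\delta}|\ge n^{1/(4k)}\quad\mbox{for all large }n.
$$
For $0\le s\le\delta$ we have
$Z_{n\delta+s}=e^{As}Z_{n\delta}+O(\log n)$, and the increments of $V$ are
also $O(\log n)$. Put $e_n=Z_{n\delta}/|Z_{n\delta}|$. Since $h$ is
Lipschitz, for $\delta\le1$
$$
	\limsup_{n\to\infty}\Big(|e_{n+1}-e_n|+
	\Big|\frac{Y_{(n+1)\delta}-Y_{n\delta}}{\delta\,|Z_{n\delta}|}
	-e_ne_n^*\Big|\Big)\le K\delta\quad\mbox{a.s.}
$$
Let $\hat e_n$ be a unit eigenvector for the largest eigenvalue of
$Y_{(n+1)\delta}-Y_{n\delta}$, selected measurably from $Y$ in such a way
that $\langle\hat e_{n+1},\hat e_n\rangle\ge0$. Fix $\delta$ small. Then for
all large $n$ we have $|e_{n+1}-e_n|\le1/4$, and $|\hat e_n-S_ne_n|\le1/4$
for a sign $S_n$. If $S_{n+1}=-S_n$, then $|\hat e_{n+1}+\hat e_n|\le3/4$,
contrary to our selection. Hence
$$
	S=\lim_{n\to\infty}\mathrm{sign}\langle\hat e_n,Z_{n\delta}\rangle
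	\in\{-1,1\}
$$
exists a.s., and it is $\sT$-measurable. But $h$ is even, so the map
$(X,Y)\mapsto(-X,Y)$ preserves $\bP$. As it reverses the sign of $S$, we have
$\bE(S|\sF^Y)=0$.
\end{proof}

\begin{rem}
The filter for such a signal is stable when $h=0$, as $\sT^X$ is trivial. It
is therefore the observations that destroy stability. By corollary
\ref{cor:mono}, this cannot occur in a hyperbolic model.
\end{rem}

\subsection{Necessity: unstable and neutral modes}

A neutral mode may itself be recurrent, and then the sign is forgotten. The
second construction uses an unstable mode as a clock, and observes the
neutral mode modulo a period that grows with time. The period grows fast
enough for the observer never to lose count of the cycles, but so slowly that
an error of one full cycle is never detected.

\begin{lem}
\label{lem:winding}
Suppose that $E_u\ne\{0\}$ and $E_c\ne\{0\}$. There is a Lipschitz function
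$h$ such that $\Xi$ is $\sF^Y$-measurable and $\sT\ne\sF^Y$.
\end{lem}

\begin{proof}
Choose nonzero complex linear functionals $\zeta,\ell$ on $\R^d$ with
$\zeta A=\lambda\zeta$ and $\ell A=i\gamma\ell$, where
$\rho=\mathrm{Re}\,\lambda>0$ and $\gamma\in\R$. If $\gamma=0$, take $\ell$
real. Where $|\zeta(x)|>1$, define
$$
	s(x)=\rho^{-1}\log|\zeta(x)|,\qquad
	\phi(x)=s(x)^{-1/4}\,\mathrm{Re}\big(e^{-i\gamma s(x)}\ell(x)\big).
$$
Let $\chi_0$ be a smooth function equal to one on $[0,1]$ and to zero on
$[2,\infty[$, and put $\chi=\chi_0(2/s)\,\chi_0(|\ell|/|\zeta|)$. We take
$$
	h(x)=\big(P_ux,\ \chi(x)\,s(x)^{1/4}e^{i\phi(x)}\big)
	\in E_u\times\mathbb{C},
$$
where the second component is zero if $|\zeta(x)|\le1$. On the support of
$\chi$ we have $s\ge1$, $|\ell|\le2|\zeta|$, and
$|\nabla s|+|\nabla\chi|\le K/|\zeta|$. It follows that
$s^{1/4}|\nabla\phi|\le K$ there, and that $h$ is Lipschitz. Write
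$Y=(Y^1,Y^2)$ for the two components of the observations.

By \eqref{eq:log}, $Y^1_{n+1}-Y^1_n=e^{An}\int_0^1e^{At}dt\;\Xi+O(\log n)$.
The matrix $\int_0^1e^{At}dt$ is invertible on $E_u$, so $\Xi$ is
$\sF^Y$-measurable.

Next we define $S$. As $\zeta(\Xi)\ne0$ a.s., \eqref{eq:log} gives
$s(X_t)=t+t_0+O(e^{-ct})$, where $t_0=\rho^{-1}\log|\zeta(\Xi)|$. Moreover,
$\ell(X_t)=e^{i\gamma t}M_t$ with
$M_t=\int_0^te^{-i\gamma r}\ell\Sigma\,dW_r$. This martingale is
$O(t^{2/3})$, and its oscillation on $[n,n+1]$ is $O(\log n)$. Thus
$\chi(X_t)=1$ for large $t$, and
$$
	\phi(X_t)=(t+t_0)^{-1/4}\,\mathrm{Re}(e^{-i\gamma t_0}M_t)+O(e^{-ct}).
$$
The oscillation of $\phi(X_t)$ on $[n,n+1]$ therefore tends to zero, and
$$
	n^{-1/4}(Y^2_{n+1}-Y^2_n)-e^{i\phi(X_n)}\to0\quad\mbox{a.s.}
$$
Choose arguments $\hat\phi_n$ of $Y^2_{n+1}-Y^2_n$, measurably in $Y$, such
that $|\hat\phi_{n+1}-\hat\phi_n|\le\pi$. The distance of
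$\phi(X_n)-\hat\phi_n$ from $2\pi\mathbb{Z}$ tends to zero, and hence so do
its increments. The winding number
$$
	S=S(X,Y)=\frac1{2\pi}\lim_{n\to\infty}(\phi(X_n)-\hat\phi_n)
	\in\mathbb{Z}
$$
thus exists a.s., and it is $\sT$-measurable.

To see that $S$ is not a function of $Y$, we move the signal by one period.
The pair $(P_ux,\ell(x))$ evolves as a controllable linear system, on
$E_u\times\R$ if $\gamma=0$ and on $E_u\times\mathbb{C}$ otherwise. The
points $c_n=2\pi n^{1/4}e^{i\gamma(n+t_0)}$ satisfy
$c_{n+1}-e^{i\gamma}c_n=O(n^{-3/4})$. Hence there is a control
$v_t=O(t^{-3/4})$, depending linearly on $e^{i\gamma t_0}$, for which the
solution of $\dot a=Aa+\Sigma v$, $a_0=0$, satisfies
$(P_ua_n,\ell(a_n))=(0,c_n)$ for all $n$. Between integer times we then have
$$
	P_ua_t=O(t^{-3/4}),\qquad
	\ell(a_t)=2\pi t^{1/4}e^{i\gamma(t+t_0)}+O(t^{-3/4}).
$$
For $X'=X+a$, it follows that $s(X'_t)=t+t_0+O(e^{-ct})$ and
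\begin{equation}
\label{eq:ghost}
	\phi(X'_t)=\phi(X_t)+2\pi+O(t^{-1}),\qquad
	h(X'_t)-h(X_t)=O(t^{-3/4}).
\end{equation}

The process $X'$ is the signal driven by $W+\int_0^\cdot v_t\,dt$. Here $v$
is a function of $\Xi$, it is square integrable, and
$$
	\int_0^\infty e^{-At}P_u\Sigma v_t\,dt=
	\lim_{t\to\infty}e^{-At}P_ua_t=0.
$$
So $\int_0^\cdot v_t\,dt$ lies in the Cameron--Martin space of the
conditional law of $W$ given $\Xi$, and the law of $X'$ is equivalent to that
of $X$. Given $X$, the Cameron--Martin theorem and \eqref{eq:ghost} show that
the law of $Y$ is equivalent to that of an observation of $X'$. Consequently
the law of $(X',Y)$ is absolutely continuous with respect to $\bP$. If
$S=\psi(Y)$ held a.s., we would obtain $S(X',Y)=\psi(Y)=S(X,Y)$ a.s. But
$S(X',Y)=S(X,Y)+1$ by \eqref{eq:ghost}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:class}]
The implication $(3)\Rightarrow(1)$ follows from theorem \ref{thm:exchange}
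if $E_c=\{0\}$, and from proposition \ref{prop:rec} and lemma \ref{lem:tail}
otherwise. The implication $(1)\Rightarrow(2)$ follows from lemmas
\ref{lem:tail} and \ref{lem:liouville}.

Suppose that (3) fails. Lemma \ref{lem:sign} or lemma \ref{lem:winding}
provides a function $h$ for which $\Xi$ is $\sF^Y$-measurable, while some
$\sT$-measurable $S$ is not. Thus (2) fails. In both cases
$\int_0^\infty e^{-|X_t|^2}dt<\infty$ a.s.; when $E_u\ne\{0\}$ this follows
from \eqref{eq:log}. Now append to $h$ the one-to-one Lipschitz function
$e^{-|x|^2}(1,x)$, and denote the additional observations by $Y'$. Their
drift is square integrable on $[0,\infty[$. The law of $(X,Y,Y')$ is
therefore equivalent to one under which $Y'$ is a Wiener process independent
of $(X,Y)$. Hence $S$ is not a function of $(Y,Y')$ either, and the filter
for the enlarged model is not stable.
\end{proof}

\end{document}
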